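\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{M}_{0,n}}
\newcommand{\MM}{\overline{M}_{0,n+1}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SEP}{P_{\mathrm{SEP},n}}
\newcommand{\tP}{\widetilde{P}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\comp}{comp}

\title[Metric trees and effective boundary expressions]{Metric Trees and Effective Boundary Expressions of Divisors on $\M$}
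\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavey and Genlik attached to each divisor on $\M$ a polytope of effective
boundary expressions. From the log-canonical class they obtained a description
of the subtour elimination polytope as a truncated Minkowski sum of simplices,
using Lov\'asz's splitting-off theorem. We give a short proof of this
decomposition that needs no splitting-off. For each linear functional we grow a
metric tree one leaf at a time, and twice its length is the required lower bound.
The construction works because pairwise intersecting balls in a tree have a
common point. We also derive their structural theorems and their other main
applications from one parametrization by edge weights, due to Fedorchuk.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq4$, and let $\M$ be the moduli space of stable rational curves with
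markings $[n]=\{1,\dots,n\}$. Its boundary divisors $D_I=D_{I^c}$ are listed
without repetition by
\[
\II_n=\{I\subseteq[n-1] : 2\leq|I|\leq n-2\}.
\]
For a real divisor class $D$, Cavey and Genlik \cite{CG} study the polytope
\[
Q(D)=\Big\{a\in\R_{\geq0}^{\II_n} : D=\sum_{I\in\II_n}a_I[D_I]\Big\}
\]
of effective boundary expressions of $D$. Our main purpose is to give a short,
elementary proof of their decomposition theorem for the log-canonical class,
which is Theorem C below. We prove everything about $Q(D)$ that it requires, and
the remaining theorems in the introduction of \cite{CG} then follow with little
extra work. No result of \cite{CG} is assumed.

\subsection{Structural results}

Write $\E_I$ for the edge set of the complete graph $K_I$ on $I$, put
$\E_n=\E_{[n]}$, and abbreviate $a(F)=\sum_{e\in F}a_e$. With the convention
$a_{I^c}=a_I$, let $P(D)\subseteq\R^{\E_{n-1}}$ and $P^+(D)\subseteq\R^{\E_n}$ be
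the coordinate projections of $Q(D)$. Their images under $x_e=1-a_e$ are denoted
$\tP(D)$ and $\tP^+(D)$. Expand $D$ in the Kapranov basis as
\[
D=\alpha\psi_n+\sum_{I\in\II_n}\beta_I[D_I],\qquad \beta_I=0\text{ for }|I|=2,
\]
and let $\pi\colon\MM\to\M$ forget the last marking.

\begin{ThmA}[{\cite[Theorems A--C]{CG}}]
Let $D,D'$ be divisor classes on $\M$.
\begin{enumerate}
\item We have $Q(cD)=c\,Q(D)$ for $c>0$, and $Q(D)+Q(D')\subseteq Q(D+D')$.
\item \textup{(Corollary \ref{cor:kapranov})} The projection $Q(D)\to P(D)$ is a
bijection with inverse $a_I=\beta_I+a(\E_I)$, and
\[
P(D)=\{a : a(\E_{n-1})=\alpha,\ \ \beta_I+a(\E_I)\geq0\text{ for all }I\in\II_n\}.
\]
Equivalently, $\tP(D)$ is defined by $x(\E_{n-1})=\binom{n-1}{2}-\alpha$ and
$x(\E_I)\leq\binom{|I|}{2}+\beta_I$.
\item \textup{(Proposition \ref{prop:pullback})} The map
$\sum a_ID_I\mapsto\sum a_I(D_I+D_{[n]\setminus I})$ is a bijection
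$Q(D)\to Q(\pi^*D)$, and $P^+(D)=P(\pi^*D)$.
\end{enumerate}
\end{ThmA}

Part (1) holds because effective expressions can be scaled and added. In
\cite{CG}, parts (2) and (3) come from an analysis of Keel's relations under
projection and pullback. We instead use Fedorchuk's correspondence between
boundary expressions and edge weights on $K_n$ (\cite[Lemma 2.1]{F13},
\cite[\S2.3]{F14}), which we reprove as Lemma \ref{lem:weights}. In these
coordinates, pullback is extension by zero.

\subsection{Main application: the Held--Karp polytope}

For $i\in S\subseteq[n]$ with $|S|\geq3$, the Kapranov class $X_{S,i}$ is the
pullback of $\psi_i$ from $\overline{M}_{0,S}$. Put $\omega_k=X_{[k],k}$, and let
$\kappa=\kappa^{(n)}=K_{\M}+\partial\M$ be the log-canonical class. Writing
$\delta(I)$ for the set of edges with exactly one end in $I$, the subtour
elimination (Held--Karp) polytope \cite{DFJ} is
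\[
\SEP=\{x\in[0,1]^{\E_n} : x(\delta(i))=2\text{ for }i\in[n],\ \
x(\delta(I))\geq2\text{ for }\varnothing\neq I\subsetneq[n]\}.
\]

\begin{ThmB}[{\cite[Theorems D and E(2)]{CG}}]\leavevmode
\begin{enumerate}
\item \textup{(Section \ref{sec:psi})} The polytope $Q(X_{S,i})$ is a unimodular
simplex of dimension $\binom{|S|-1}{2}-1$. Its vertex indexed by
$\{j,k\}\subseteq S\setminus\{i\}$ is the sum of the $D_I$ over all
$I\subseteq[n]$ with $j,k\in I$, $i\notin I$ and $2\leq|I\cap S|\leq|S|-2$.
\item \textup{(Section \ref{sec:kappa})} We have
$\tP^+(\kappa^{(n)})=\tP(\kappa^{(n+1)}-\psi_{n+1})$, and the nonnegative part of
this polytope is $\SEP$.
\end{enumerate}
\end{ThmB}

The main theorem relates the two parts of Theorem B. Let $\one\in\R^{\E_n}$ be the
all-ones vector.

\begin{ThmC}[{\cite[Theorem G]{CG}}]
\textup{(Section \ref{sec:main})} For every $n\geq4$,
\begin{align*}
\one-\SEP=P^+(\kappa)\cap[0,1]^{\E_n}
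&=\big(P^+(\kappa-\psi_n)+P^+(\psi_n)\big)\cap[0,1]^{\E_n}\\
&=\big(P^+(\omega_4)+\cdots+P^+(\omega_n)\big)\cap[0,1]^{\E_n}.
\end{align*}
Equivalently,
$\SEP=\big(\one-P^+(\omega_4)-\cdots-P^+(\omega_n)\big)\cap\R^{\E_n}_{\geq0}$.
\end{ThmC}

The difficulty is to show that a fractional point of $\SEP$ decomposes. The proof
in \cite{CG} reduces to rational points, clears denominators to get a multigraph,
removes one vertex by repeated use of Lov\'asz's splitting-off theorem
\cite{Lovasz}, and inducts on $n$. A self-contained version must also prove
splitting-off, by uncrossing tight cuts; see \cite[Theorem 3]{CX} for a short
recent argument.

We work on the dual side. The minimum of a linear functional on a Minkowski sum is
the sum of its minima on the summands, so the theorem amounts to one explicit
inequality, \eqref{eq:goal}. We prove it by building a metric tree whose
successive branch lengths are half of these minima. The argument applies directly
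to real points, and it uses no multigraphs, no uncrossing and no connectivity
theorem. The splitting-off statement needed in \cite{CG} comes out as a
consequence (Remark \ref{rem:split}).

The last formula in Theorem C has a precursor in optimization. Its right side is
the projection of Arthanari's multistage insertion relaxation, which Arthanari and
Usha \cite{AU00,AU01} identified with $\SEP$ and related to Carr's cycle-shrink
formulation \cite{Carr}. The ingredients of our argument are also classical. They
are the Helly property of balls in a tree, a form of hyperconvexity
\cite{AP,Dress}; the leaf-by-leaf reconstruction of a tree from its distances
\cite{WSSB}; and the bounding of tour costs by a packing of cuts \cite{JP}. Our
contribution is to combine them into a proof of Theorem C. We do not know of an
earlier proof along these lines, although we have not been able to consult the
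full texts of \cite{AU00,AU01,Carr}.

\subsection{Further applications: forests, Tur\'an graphs and matchings}

We identify a subgraph of $K_n$ with its incidence vector, and write $\comp(G)$
for its number of components. For $p\geq2$ dividing $n$, let
$\mathbb D_p=D^{\mathfrak{sl}_p}_{1,(1^n,0)}$ be the level-one conformal block
divisor on $\MM$, and let $\ex(m,K_{p+1})$ be the Tur\'an number.

\begin{ThmD}[{\cite[Theorems E(1), F, H and K]{CG}}]
\textup{(Section \ref{sec:further})}
\begin{enumerate}
\item For an integer $t\geq0$, the nonnegative part of
$\tP(\kappa^{(n+1)}+t\psi_{n+1})$ is the convex hull of the spanning forests of
$K_n$ with $t+1$ components.
\item For a spanning tree $T$ and a Hamiltonian cycle $C$ of $K_n$,
\[
\kappa^{(n+1)}=\sum_{I\in\II_{n+1}}(\comp(T\cap K_I)-1)[D_I],\qquad
\kappa^{(n)}=\sum_{I\in\II_n}(\comp(C\cap K_I)-1)[D_I].
\]
\item The polytope $\tP(\mathbb D_p)$ is defined by $x(\E_n)=\ex(n,K_{p+1})$ and
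$x(\E_I)\leq\ex(|I|,K_{p+1})$ for $I\in\II_{n+1}$. Its $0/1$-points are the
complete $p$-partite graphs with parts $A_1,\dots,A_p$ of size $n/p$. Such a graph
gives the expression with coefficients
\[
a_I=\sum_{i=1}^p\left(\binom{|A_i\cap I|}{2}-\binom{\tau_i(I)}{2}\right),
\]
where the $\tau_i(I)$ are the part sizes of the $p$-partite Tur\'an graph on $|I|$
vertices.
\item For even $n$, the nonnegative part of $\tP(2\mathbb D_2)$ is the perfect
matching polytope of $K_n$, and $P(\mathbb D_{n/2})$ is the fractional perfect
matching polytope $\{a\geq0 : a(\delta(i))=1\text{ for }i\in[n]\}$.
\end{enumerate}
\end{ThmD}

\subsection{AI disclosure}
This paper, including its proofs, was written by the AI system Claude.

\section{Background}

This section lists the facts used for Theorems A--C. Those needed only for
Theorem D are stated in Section \ref{sec:further}.

\subsection{Background on $\M$}

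The boundary classes span $\operatorname{Pic}(\M)_{\R}$, which has dimension
$2^{n-1}-\binom n2-1$ \cite{Keel}. The class $\psi_n$ and the $[D_I]$ with
$I\in\II_n$ and $|I|\geq3$ form a basis \cite{Kapranov}. We use the following
standard identities, for which see \cite{AC,ACG}:
\begin{gather}
\psi_i+\psi_j=\sum_{I\in\II_n:\ \{i,j\}\in\delta(I)}[D_I]\qquad(i\neq j),
\label{eq:rel}\\
\pi^*\psi_i=\psi_i-[D_{\{i,n+1\}}],\qquad \pi^*D_I=D_I+D_{I\cup\{n+1\}},
\label{eq:pull}\\
K_{\M}=\sum_{i=1}^n\psi_i-2\sum_{I\in\II_n}[D_I].\label{eq:K}
\end{gather}

\subsection{Background on graphs and trees}

Let $\e_{ij}$ be the standard basis vectors of $\R^{\E_n}$. For $w\in\R^{\E_n}$ and
$I\subseteq[n]$, counting the ends of edges gives
\begin{equation}\label{eq:hand}
\sum_{i\in I}w(\delta(i))=2w(\E_I)+w(\delta(I)).
\end{equation}

A \emph{metric tree} is a finite tree whose edges are intervals of positive
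length, with the path metric $d$. Its points include the interior points of edges.
A closed ball is a subtree, and two closed balls meet as soon as the sum of their
radii is at least the distance between their centers.

\begin{lem}[Helly property]\label{lem:helly}
Finitely many pairwise intersecting closed balls in a metric tree have a common
point.
\end{lem}

\begin{proof}
Fix a root. Each ball $B_i$ has a point $q_i$ nearest the root, and every path from
the root to $B_i$ passes through $q_i$. Let $q_j$ be the farthest of these points
from the root. Given $i$, choose $y\in B_i\cap B_j$. The path from the root to $y$
visits $q_i$, $q_j$, $y$ in this order, so $q_j\in[q_i,y]\subseteq B_i$.
\end{proof}

\section{Effective boundary expressions as edge weights}

In this section we parametrize $Q(D)$ by edge weights on $K_n$ and deduce
Theorem A.

\subsection{The parametrization}

Let $f$ be a real function on the subsets of $[n]$ with $f(I)=f(I^c)$ and
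$f(\varnothing)=0$. Define
\begin{gather*}
D_f=\sum_{i=1}^nf(i)\psi_i-\sum_{I\in\II_n}f(I)[D_I],\qquad
r(I)=\sum_{i\in I}f(i)-f(I),\\
W(f)=\{w\in\R^{\E_n} : w(\delta(i))=2f(i)\text{ for all }i,\ \
w(\delta(I))\geq2f(I)\text{ for all }I\}.
\end{gather*}
Every divisor class is of the form $D_f$. If $w$ satisfies the degree equations
$w(\delta(i))=2f(i)$, we put, for every $I\subseteq[n]$,
\begin{equation}\label{eq:a}
a_I=\tfrac12w(\delta(I))-f(I)=r(I)-w(\E_I).
\end{equation}
The two expressions agree by \eqref{eq:hand}. Note that $a_I=a_{I^c}$, that $a_I=0$
for $|I|\leq1$, and that $a_e=r(e)-w_e$ for every edge $e$.

\begin{lem}[cf.\ \cite{F13,F14}]\label{lem:weights}
Formula \eqref{eq:a} defines a bijection $W(f)\to Q(D_f)$. Restriction to
$\E_{n-1}$ identifies $W(f)$ with
\[
\{w\in\R^{\E_{n-1}} : w(\E_{n-1})=r([n-1]),\ \
w(\E_I)\leq r(I)\text{ for all }I\in\II_n\}.
\]
\end{lem}

\begin{proof}
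A weighting of $K_{n-1}$ extends uniquely to $K_n$ so that the degree equations
hold at $1,\dots,n-1$. By \eqref{eq:hand}, the equation at $n$ then reads
$w(\E_{n-1})=r([n-1])$. With \eqref{eq:a}, this gives the second claim. It also
shows that the degree equations define an affine space $A$ of dimension
$\binom{n-1}{2}-1$.

The boundary expressions of $D_f$, with coefficients of any sign, form an affine
space $B$ of the same dimension, namely
$|\II_n|-\dim\operatorname{Pic}(\M)_{\R}=\binom n2-n$. For $w\in A$, multiplying
\eqref{eq:rel} by $w_{ij}/2$ and summing over all edges gives
$D_f=\sum_{I\in\II_n}a_I[D_I]$. The resulting affine map $A\to B$ is injective
because $a_e=r(e)-w_e$, so it is bijective. Finally, $w\in W(f)$ if and only if
every $a_I$ is nonnegative.
\end{proof}

\begin{cor}\label{cor:kapranov}
Part \textup{(2)} of Theorem \textup{A} holds. In particular, $Q(D)$ is bounded.
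\end{cor}

\begin{proof}
Take $f(n)=\alpha$, $f(i)=0$ for $i<n$, and $f(I)=-\beta_I$ for $I\in\II_n$. Then
$D_f=D$, $r(I)=\beta_I$ for $I\in\II_n$, and $r([n-1])=-\alpha$. Hence $w_e=-a_e$
on $\E_{n-1}$, and Lemma \ref{lem:weights} is the assertion. Boundedness follows
from $a_e\geq0$ and $a(\E_{n-1})=\alpha$.
\end{proof}

\subsection{Pullback}

For $J\subseteq[n+1]$ put $f'(J)=f(J\cap[n])$. By \eqref{eq:pull}, we have
$\pi^*D_f=D_{f'}$.

\begin{prop}\label{prop:pullback}
Extension by zero identifies $W(f)$ with $W(f')$. Consequently, part \textup{(3)}
of Theorem \textup{A} holds.
\end{prop}

\begin{proof}
Let $w\in W(f')$, and write $a'$ for its coefficients. Since $f'(n+1)=0$ and
$f'(\{i,n+1\})=f'(i)$, we have $w_{i,n+1}=-a'_{\{i,n+1\}}\leq0$ for all $i\in[n]$.
These weights sum to $2f'(n+1)=0$, so they all vanish. For any weighting that
vanishes on these edges, $w(\delta(J))=w(\delta(J\cap[n]))$. Thus $W(f')=W(f)$ and
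$a'_J=a_{J\cap[n]}$. This is the map in Theorem A(3), and it satisfies $a'_e=a_e$
for $e\in\E_n$.
\end{proof}

\section{Application I: Kapranov classes and the log-canonical class}

We now prove Theorem B and put the summands of Theorem C in a convenient form.

\subsection{Kapranov classes}\label{sec:psi}

\begin{proof}[Proof of Theorem \textup{B(1)}]
By Theorem A(2), $P(\psi_n)$ is the standard simplex in $\R^{\E_{n-1}}$, and its
vertex $\e_{jk}$ lifts to the sum of the $D_I$ with $\{j,k\}\subseteq I\in\II_n$.
Relabeling the markings gives the claim for $\psi_i$ on $\overline{M}_{0,S}$ when
$|S|\geq4$. We then pull back one marking at a time using Theorem A(3). All these
bijections and their inverses have integer coefficients, so the simplex is
unimodular. If $|S|=3$, the class is zero and $Q(0)=\{0\}$.
\end{proof}

For $3\leq k\leq n$, define
\[
\Delta_k=\conv\{\e_{ik}+\e_{jk}-\e_{ij} : i<j<k\},\qquad
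N_n=2\e_{12}+\Delta_3+\cdots+\Delta_n.
\]
The vertex $\e_{ik}+\e_{jk}-\e_{ij}$ records the insertion of $k$ into the edge
$\{i,j\}$ of a tour.

For $k\geq4$, consider the vertex of $Q(\omega_k)$ indexed by $\{i,j\}$. The
divisors $D_e$ with $e\in\E_n$ that occur in it are $D_{\{i,j\}}$ and the
$D_{\{h,k\}}$ with $h\in[k-1]\setminus\{i,j\}$. Therefore
$P^+(\omega_k)=\sum_{h<k}\e_{hk}-\Delta_k$. Summing over $k\geq4$, and using
$2\e_{12}+\Delta_3=\{\e_{12}+\e_{13}+\e_{23}\}$, we obtain
\begin{equation}\label{eq:N}
P^+(\omega_4)+\cdots+P^+(\omega_n)=\one-N_n.
\end{equation}

\subsection{The log-canonical class}\label{sec:kappa}

\begin{proof}[Proof of Theorem \textup{B(2)}]
By \eqref{eq:K}, $\kappa=D_f$, where $f=1$ on all nonempty proper subsets. Then
$r(e)=1$, so $w_e=1-a_e=x_e$ and $\tP^+(\kappa)=W(f)$. The bounds $x_e\leq1$ hold
because $a_e\geq0$, so the nonnegative part of $W(f)$ is $\SEP$. The function $f'$
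equals $1$ on all nonempty proper subsets except $\{n+1\}$ and $[n]$, where it
vanishes. Hence
\begin{equation}\label{eq:kappapull}
\pi^*\kappa^{(n)}=\kappa^{(n+1)}-\psi_{n+1},
\end{equation}
and Theorem A(3) completes the proof.
\end{proof}

On $\overline{M}_{0,4}\cong\mathbb P^1$, both $\kappa$ and $\psi_4$ have degree
one. Iterating \eqref{eq:kappapull} therefore gives
$\kappa=\omega_4+\cdots+\omega_n$, where $\omega_n=\psi_n$. By Theorem A(1),
\begin{equation}\label{eq:easy}
P^+(\omega_4)+\cdots+P^+(\omega_n)\ \subseteq\ P^+(\kappa-\psi_n)+P^+(\psi_n)
\ \subseteq\ P^+(\kappa).
\end{equation}

\section{Application II: the decomposition of the Held--Karp polytope}
\label{sec:main}

The next proposition is the core of the paper. Its proof uses only Lemma
\ref{lem:helly} and the separation of a point from a polytope.

\begin{prop}\label{prop:main}
We have $\SEP\subseteq N_n$.
\end{prop}

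\begin{proof}
Let $x\in\SEP$. Since $N_n$ is a polytope, it suffices to show that
$c\cdot x\geq\min_{y\in N_n}c\cdot y$ for every $c\in\R^{\E_n}$. Minimizing on each
summand separately, this reads
\begin{equation}\label{eq:goal}
c\cdot x\ \geq\ 2(c_{12}+\ell_3+\cdots+\ell_n),\qquad\text{where}\quad
\ell_k=\tfrac12\min_{i<j<k}(c_{ik}+c_{jk}-c_{ij}).
\end{equation}
Adding a constant $L$ to every $c_e$ adds $L/2$ to every $\ell_k$. As $x(\E_n)=n$,
it adds $nL$ to both sides of \eqref{eq:goal}. Taking $L$ large, we may assume that
$c_{12}$, all $\ell_k$, and all $c_{ik}-\ell_k$ with $i<k$ are positive.

We construct metric trees $\T_2\subseteq\cdots\subseteq\T_n$ and vertices
$z_1,\dots,z_k$ of $\T_k$, which include all its leaves, such that
\[
d(z_i,z_j)\leq c_{ij}\qquad\text{for all }i<j\leq k.
\]
Let $\T_2$ be a segment of length $c_{12}$ with ends $z_1$ and $z_2$. Given
$\T_{k-1}$, consider for each $i<k$ the closed ball with center $z_i$ and radius
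$c_{ik}-\ell_k$. Any two of these balls meet, since by the definition of $\ell_k$,
\[
(c_{ik}-\ell_k)+(c_{jk}-\ell_k)\geq c_{ij}\geq d(z_i,z_j).
\]
By Lemma \ref{lem:helly}, they have a common point. Make this point a vertex,
attach to it a new edge of length $\ell_k$, and call the free end $z_k$. Then
$d(z_i,z_k)\leq c_{ik}$ for all $i<k$, as required.

The tree $\T_n$ has total length $c_{12}+\ell_3+\cdots+\ell_n$. For an edge $s$ of
$\T_n$, write $|s|$ for its length and $I_s$ for the set of $i$ with $z_i$ on one
chosen side of $s$. Each side contains a leaf, so
$\varnothing\neq I_s\subsetneq[n]$. The path from $z_i$ to $z_j$ uses $s$ exactly
when $\{i,j\}\in\delta(I_s)$. Using $x\geq0$ and then the cut inequalities, we get
\[
c\cdot x\ \geq\ \sum_{i<j}x_{ij}\,d(z_i,z_j)\ =\ \sum_s|s|\,x(\delta(I_s))
\ \geq\ 2\sum_s|s|.
\]
This is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \textup{C}]
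By Theorem B(2), Proposition \ref{prop:main} and \eqref{eq:N},
\[
P^+(\kappa)\cap[0,1]^{\E_n}=\one-\SEP\ \subseteq\ \one-N_n
=P^+(\omega_4)+\cdots+P^+(\omega_n).
\]
So the three polytopes in \eqref{eq:easy} have the same intersection with
$[0,1]^{\E_n}$. The last formula of the theorem follows by setting $x=\one-a$,
since all these polytopes lie in $\R^{\E_n}_{\geq0}$.
\end{proof}

\begin{rem}\label{rem:split}
For $n\geq5$ and $x\in\SEP$, write $x=x'+y$ with $x'\in N_{n-1}$ and
$y\in\Delta_n$. On $\E_{n-1}$ we have $y\leq0$, hence $x'\geq x\geq0$. Thus
$x'\in P_{\mathrm{SEP},n-1}$ by Theorem C. This is the complete splitting-off at
the vertex $n$ that \cite{CG} obtains from Lov\'asz's theorem.
\end{rem}

\section{Application III: forests, Tur\'an graphs and matchings}
\label{sec:further}

This section proves Theorem D and is not needed for Theorem C.

\subsection{Background for Application III}

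Fix $p\geq2$, and put $\theta(m)=\bar m(p-\bar m)$, where
$\bar m\in\{0,\dots,p-1\}$ is the residue of $m$ modulo $p$. As in \cite{CG}, we
rely on the following known results.
\begin{enumerate}
\item[(a)] For $1\leq k\leq n$, the convex hull of the spanning forests of $K_n$
with $k$ components is defined by $x\geq0$, $x(\E_n)=n-k$, and
$x(\E_I)\leq|I|-1$ for $I\in\II_{n+1}$ \cite{Ed71}.
\item[(b)] For even $n$, the perfect matching polytope of $K_n$ is defined by
$x\geq0$, $x(\delta(i))=1$ for all $i$, and $x(\delta(I))\geq1$ for all $I$ of odd
size \cite{Ed65}.
\item[(c)] A $K_{p+1}$-free graph on $m$ vertices has at most
$\ex(m,K_{p+1})=((p-1)m^2-\theta(m))/2p$ edges. Equality holds exactly for the
complete $p$-partite graphs whose part sizes differ by at most one \cite{Turan}.
\item[(d)] If $p\mid n$, then $\mathbb D_p=\pi^*D_{f_p}$ with
$f_p(I)=\theta(|I|)/2p$; see \cite[Proposition 2.4]{Fakh} and
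\cite[Theorem 4.5 and Proposition 4.8]{F11}.
\end{enumerate}

\subsection{Proof of Theorem D}

Consider a class $D_f$ on $\MM$ for which $r(e)$ has the same value $\rho$ for all
$e\in\E_n$. Then $x_e=w_e+1-\rho$ on $\E_n$. With
$R(I)=r(I)+(1-\rho)\binom{|I|}{2}$, Lemma \ref{lem:weights} gives
$a_I=R(I)-x(\E_I)$ and
\begin{equation}\label{eq:clique}
\tP(D_f)=\{x : x(\E_n)=R([n]),\ \ x(\E_I)\leq R(I)\text{ for all }I\in\II_{n+1}\}.
\end{equation}

(1) For $\kappa^{(n+1)}+t\psi_{n+1}$, the function $f$ equals $1$ on nonempty
proper subsets, except that $f(n+1)=f([n])=1+t$. So $\rho=1$, $R(I)=|I|-1$ for
$I\in\II_{n+1}$, and $R([n])=n-1-t$. Compare \eqref{eq:clique} with (a). For
$t\geq n$, both polytopes are empty.

(2) We have $T\in\tP(\kappa^{(n+1)})$ and $C\in\tP^+(\kappa^{(n)})$. For $G=T$ or
$G=C$, formula \eqref{eq:a} gives $a_I=|I|-1-|E(G\cap K_I)|$. This equals
$\comp(G\cap K_I)-1$, because $G\cap K_I$ is a forest.

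(3) By (d), for $I\subseteq[n]$ we have $r(I)=((p-1)|I|-\theta(|I|))/2p$. Hence
$\rho=1/p$ and $R(I)=\ex(|I|,K_{p+1})$, and \eqref{eq:clique} is the stated
description. By (c), a graph satisfies the bounds $x(\E_I)\leq R(I)$ for all
$I\subseteq[n]$ if and only if it is $K_{p+1}$-free, and the equation
$x(\E_n)=R([n])$ then singles out the stated graphs. For such a graph,
$x(\E_I)=\binom{|I|}{2}-\sum_i\binom{|A_i\cap I|}{2}$, while
$R(I)=\binom{|I|}{2}-\sum_i\binom{\tau_i(I)}{2}$. Subtracting gives $a_I$.

(4) The function $2f_2$ equals $\frac12$ on odd sets and $0$ on even sets. For it
$r(e)=1$, so $\tP(2\mathbb D_2)=\tP^+(D_{2f_2})=W(2f_2)$. By (b), the nonnegative
part of $W(2f_2)$ is the perfect matching polytope.

Now let $n=2p$. A point $a\in P(\mathbb D_p)=P^+(D_{f_p})$ is nonnegative and has
$a_e=1/p-w_e$ with $w\in W(f_p)$. So $a(\delta(i))=(n-1)/p-(p-1)/p=1$, and $a$ is a
fractional perfect matching. Conversely, a fractional perfect matching $a$ has
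$a(\E_n)=p$, $a(\E_I)\geq0$, and
\[
a(\E_I)\geq a(\E_n)-\sum_{i\notin I}a(\delta(i))=|I|-p.
\]
For $m\leq2p$, the complement of the Tur\'an graph on $m$ vertices is a matching
with $\max\{0,m-p\}$ edges. Hence $\one-a$ satisfies the conditions in (3), that
is, $a\in P(\mathbb D_p)$. \qed

\end{document}
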